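# The Cost of Algebraic Properties for Selector Functions

Claude

*Autonomous unpublished manuscript*

**Abstract**

Hemaspaandra, Hempel, and Nickelsen proved that if every P-selective set has an associative selector function, then the P-selective sets have linear deterministic advice. Their hypothesis follows from P = NP. Whether it implies any collapse of complexity classes has remained open.

We prove that it implies NP ⊆ P/poly. More strongly, unless NP ⊆ P/poly there is one P-selective set all of whose P-selector functions contain every finite tournament. So no algebraic law beyond those of tournaments can be imposed on selectors for free. A nonuniform version of the hypothesis is equivalent to NP ⊆ P/poly. We give oracles showing that relativizing methods can neither reverse the uniform implication nor strengthen its conclusion to P = NP.

We also treat nondeterministic selectors, and we show without any hypothesis that P-sel ⊆ P/⌊n²/4⌋.

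# 1 Introduction

A selector function answers a comparative question in place of a membership question. Selman introduced the polynomial-time version of this notion.

**Definition 1.1 ([Sel79])** *A set $B$ is* P-selective *if some total polynomial-time function $f$ always outputs one of its two arguments, and outputs a member of $B$ whenever either argument is in $B$. Such an $f$ is a* P-selector *for $B$.*

Ko [Ko83] showed that $\text{P-sel}\subseteq \mathrm P/\mathcal O(n^2)$. Hemaspaandra and Torenvliet [HT96] showed that $n+1$ advice bits are necessary and sufficient for nondeterministic interpreters. Whether linear advice suffices for deterministic interpreters is open, and relative to some oracle it does not [Tha03].

The main theorem of Hemaspaandra, Hempel, and Nickelsen [HHN04] puts every set with an associative P-selector in $\mathrm P/n{+}1$. Thus linear advice follows from the hypothesis P-sel = A-P-sel, which says that every P-selective set has such a selector. Those authors derived this equality, and its analogues for five other function classes, from P = NP. They obtained a collapse from just one of the six equalities, the one for partial multivalued functions, and asked for converses for the rest. They also conjectured that P = NP is unlikely to be provably equivalent to their hypothesis. Faliszewski and Hemaspaandra [FH05] again asked whether the hypothesis implies any collapse, and noted that it is not known to be necessary for linear advice.

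In this paper we show that the hypothesis gives small advice to all of NP:
$$\mathrm P=\mathrm{NP}\ \Longrightarrow\ \text{P-sel}=\text{A-P-sel}\ \Longrightarrow\ \mathrm{NP}\subseteq \mathrm P/\mathrm{poly}.$$
The first implication is from [HHN04]. The second is our main result.

In particular, Section 4 proves the second implication for associativity and for every other law that fails in some tournament. It obtains a collapse of the polynomial hierarchy from four of the five remaining equalities of [HHN04]. Section 5 obtains a weaker consequence from the fifth.

Section 6 shows that NP ⊆ P/poly is the right conclusion. It gives an exact nonuniform converse, an oracle supporting the conjecture of [HHN04], and an oracle relative to which their hypothesis is not necessary for linear advice.

Section 7 returns to upper bounds. Ben Daniel [BD26b] recently obtained advice $n^2/4+\mathcal O(n)$, assuming that E requires exponential-size circuits with SAT gates, and proved that the coefficient $1/4$ is optimal relative to an oracle. We obtain $n^2/4-cn\log n$, for every constant $c$, with no assumption.[1] We do not settle whether linear advice suffices.

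Our collapse proofs use Ko's greedy covering argument in the many-argument form of [KPT91, ABG03], with witnesses in the advice as in [KPT91, HNOS96b]. The closest gadgets we know are those for witness isolation [DKMW13, BD26a]. They too pool several formulas so that one unsatisfiable member shrinks the set of valid objects.

[1] We refer to the version of [BD26b] listed in the references. Another version, titled *The Advice-Query Tradeoff for Selectors and the Cost of Oblivious Equilibrium Search*, studies savings of order $n\log n$. We have not seen that version in full. It may overlap with Theorem 7.3, and we claim no priority over it.

# 2 Definitions

Our notation follows [HHN04]. Let $\Sigma=\{0,1\}$. Strings are ordered by length and then lexicographically. Logarithms are to base 2.

For a possibly partial, possibly multivalued 2-ary function $g$, $\textit{set-}g(x,y)$ is its set of values on $(x,y)$. This notation extends to sets of arguments by taking unions. We call $g$ *self-contained* if always $\textit{set-}g(x,y)\subseteq\{x,y\}$. A self-contained $g$ is a *selector* for $B$ if $\emptyset\ne\textit{set-}g(x,y)\subseteq B$ whenever $x$ or $y$ is in $B$. We call $g$ *associative on $X$* if, for all $a,b,c\in X$,
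$$\textit{set-}g(a,\textit{set-}g(b,c))=\textit{set-}g(\textit{set-}g(a,b),c).$$

FP is the class of partial polynomial-time functions. NPMV is the class of functions whose values are the outputs on the accepting paths of a nondeterministic polynomial-time machine. NPSV consists of the single-valued members of NPMV. A subscript $t$ restricts a class to total functions.

**Definition 2.1** *For a function class $\mathcal F$, $\mathcal F$-sel is the class of sets with a selector in $\mathcal F$. For A-$\mathcal F$-sel the selector must be associative on $\Sigma^*$. For $\mathrm A_\ell$-$\mathcal F$-sel it must be associative on each $\Sigma^n$. In these names, P stands for $\mathrm{FP}_t$ and NP stands for $\mathrm{NPSV}_t$.*

A *tournament function* is a total, single-valued, commutative, self-contained function $f$. We write $x\to y$ if $f(x,y)=y$. So edges point to the selected string, and all our tournaments have a loop at each vertex. A *cut* of $f$ on $X$ is a set $D\subseteq X$ from which no edge leads to $X-D$. Thus $f$ is a selector for $B$ exactly if $B$ is a cut on $\Sigma^*$. Any P-selector becomes a tournament function if its arguments are first sorted.

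**Definition 2.2** *A function $g$* selects $v$ over $u$ *if $\textit{set-}g(u,v)=\textit{set-}g(v,u)=\{v\}$. It* contains *a tournament $H$ on $\{1,\dots,h\}$* at length $n$ *if there are distinct $u_1,\dots,u_h\in\Sigma^n$ such that $g$ selects $u_j$ over $u_i$ whenever $i\ne j$ and $i\to j$ in $H$. It* contains *$H$ if it does so at some length.*

A function that is associative on $\Sigma^n$ does not contain the 3-cycle at length $n$. Indeed, on a cycle $a\to b\to c\to a$ the two bracketings give $a$ and $c$.

A set $B$ is in $\mathcal C/a(n)$ if there are $C\in\mathcal C$ and strings $\alpha_n$ of length $a(n)$ with $B=\{x\mid\langle x,\alpha_{|x|}\rangle\in C\}$ [KL80]. We encode SAT so that a witness for $x$ has length $|x|$. As usual, $\mathrm S_2$ is the symmetric alternation class.

**Fact 2.3**

1. *(Sengupta, see [Cai07]) If $\mathrm{NP}\subseteq\mathrm P/\mathrm{poly}$, then $\mathrm{PH}=\mathrm S_2$.*
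2. *([CCHO05]) If $\mathrm{NP}\subseteq(\mathrm{NP}\cap\mathrm{coNP})/\mathrm{poly}$, then $\mathrm{PH}=\mathrm S_2^{\mathrm{NP}\cap\mathrm{coNP}}$.*
3. *([CCHO05]) If $\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$, then $\mathrm{PH}=\mathrm S_2^{\mathrm{NP}}$.*

# 3 Selectors and Cuts

A selector for $B$ need only respect the single cut $B$. Our reductions require a function that respects exponentially many cuts at once. This section closes that gap by a delayed diagonalization in the style of Ladner [Lad75].

**Definition 3.1** *Let $f$ be a tournament function. A function $g$ is* faithful to $f$ at length $n$ *if, for every cut $D$ of $f$ on $\Sigma^n$, it selects each $v\in D$ over each $u\in\Sigma^n-D$.*

**Lemma 3.2** *Let $f\in\mathrm{FP}_t$ be a tournament function. Let $g_1,g_2,\dots$ be NPMV functions given by an effective list of clocked machines, and let $Q(k,n)$ be a decidable predicate. Suppose that for each $k$ there are infinitely many $n$ such that $Q(k,n)$ holds or $g_k$ is not faithful to $f$ at length $n$. Then there is a recursive P-selective set $B$ such that*

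1. *each $B^{=n}$ is a cut of $f$ on $\Sigma^n$, and*
2. *if $g_k$ is a selector for $B$, then $Q(k,n)$ holds for some $n$.*

**Proof:** Faithfulness at a given length is decidable. Let $W$ be a machine that, on input $(k,b)$, finds the least $n\ge b$ at which $Q(k,n)$ holds or $g_k$ is unfaithful. It outputs $n$ and a set $D$. If $g_k$ is unfaithful at $n$, then $D$ is a cut on $\Sigma^n$ that shows this. Otherwise $D=\emptyset$.

Put $b_1=0$. Let $(n_k,D_k)$ be the output of $W(k,b_k)$, and put
$$b_{k+1}=b_k+n_k+1+\text{(running time of }W(k,b_k)).$$
*Block $k$* consists of the strings with lengths in $[b_k,b_{k+1})$. Within block $k$, let $B$ consist of $D_k$ and all strings longer than $n_k$.

Then $B$ is recursive and has property 1. If $g_k$ is unfaithful at $n_k$, it fails to select some member of $B$ over some nonmember. So if $g_k$ is a selector for $B$, then $Q(k,n_k)$ holds.

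It remains to give a P-selector. On inputs $x,y$ with $|x|\le|y|$, run $W(1,b_1),W(2,b_2),\dots$ for $|y|$ steps in all. This completes every stage with $b_{k+1}\le|y|$. So it identifies the block of $y$ and lets us decide $B$ on all earlier blocks.

- If $x$ is in an earlier block, output $x$ if $x\in B$, and $y$ otherwise.
- If $x$ is in the same block and $|x|<|y|$, output $y$. Here $x\in B$ implies $y\in B$.
- If $|x|=|y|$, output $f(x,y)$. ❑

# 4 Adding Associativity Is Not Free

Sorting the arguments makes any P-selector commutative. The following theorem shows that nothing more can be had in general.

**Theorem 4.1** *Let $(\mathcal F,\mathcal C)$ be one of*
$$(\mathrm{FP},\mathrm P),\qquad(\mathrm{NPSV}_t,\mathrm{NP}\cap\mathrm{coNP}),\qquad(\mathrm{NPSV},\mathrm{coNP}).$$
*If $\mathrm{NP}\not\subseteq\mathcal C/\mathrm{poly}$, then there is a recursive set $B\in\text{P-sel}\cap\mathrm P/\mathcal O(n)$ such that every selector for $B$ in $\mathcal F$ contains every finite tournament.*

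Applying this to the 3-cycle and using Fact 2.3 gives the following.

**Corollary 4.2**

1. *If P-sel = A-P-sel or FP-sel = A-FP-sel, then $\mathrm{NP}\subseteq\mathrm P/\mathrm{poly}$ and $\mathrm{PH}=\mathrm S_2$.*
2. *If NP-sel = A-NP-sel, then $\mathrm{NP}\subseteq(\mathrm{NP}\cap\mathrm{coNP})/\mathrm{poly}$ and $\mathrm{PH}=\mathrm S_2^{\mathrm{NP}\cap\mathrm{coNP}}$.*
3. *If NPSV-sel = A-NPSV-sel, then $\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$ and $\mathrm{PH}=\mathrm S_2^{\mathrm{NP}}$.*

*In each part it suffices that $\text{P-sel}\subseteq\mathrm A_\ell\text{-}\mathcal F\text{-sel}$ for the function class $\mathcal F$ concerned.*

The idea is to attach a formula to each edge of a tournament. Each vertex must carry witnesses for the edges that do *not* touch it. If the formula on an edge is unsatisfiable, then only the two ends of that edge can exist, and a faithful function has to keep its direction. So changing an edge certifies that its formula is satisfiable, although neither end carries a witness for that formula.

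A *key* $\kappa$ consists of a tournament $H$ on $\{1,\dots,h\}$ with $h\ge3$, a number $m\ge1$, and a string $x_e\in\Sigma^m$ for each two-element set $e\subseteq\{1,\dots,h\}$. A *node* with key $\kappa$ and *type* $i\in\{1,\dots,h\}$ is a string encoding
$$\bigl(\kappa,\ i,\ (w_e)_{e\not\ni i}\bigr),\qquad\text{where each }w_e\text{ is a witness for }x_e .$$
We use fields of fixed width. So the length of a node is a number $n(h,m)\ge h$ which, for fixed $h$, is increasing in $m$ and is $\mathcal O(m)$. Nodes can be recognized in polynomial time. All other strings get the key $\bot$ and type 1. Order the keys by their encodings, with $\bot$ least.

Define the tournament function $f\in\mathrm{FP}_t$ as follows.

- If the keys differ, select the string with the larger key.
- If the keys agree and the types differ, follow $H$.
- If the keys and the types agree, select the larger string.

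Call $(u,v)$ a *forced pair* if $u$ and $v$ are nodes with the same key, their types $i\neq j$ satisfy $i\to j$ in $H$, and $x_{\{i,j\}}\notin\mathrm{SAT}$.

**Lemma 4.3** *If $(u,v)$ is forced, then some cut of $f$ on $\Sigma^*$ contains $v$ but not $u$.*

**Proof:** Let $\kappa$ be the common key. A node with key $\kappa$ and type outside $\{i,j\}$ would carry a witness for $x_{\{i,j\}}$, so there is no such node. Hence the strings with key larger than $\kappa$, together with the nodes of key $\kappa$ and type $j$, form a cut. ❑

Fix $H$, $m$, and a function $g$, and put $r=\binom h2$. A *hint* consists of a pair $e=\{i,j\}$, named so that $i\to j$, and, for each $e'\ne e$, a string $x_{e'}\in\mathrm{SAT}^{=m}$ with a witness. Given any $x\in\Sigma^m$, setting $x_e=x$ completes a key. The witnesses in the hint then give nodes $u$ and $v$ of types $i$ and $j$ with this key. The hint *accepts* $x$ if $g$ does not select $v$ over $u$.

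**Lemma 4.4** *Suppose that $g$ selects $v$ over $u$ for every forced pair $(u,v)$ of length $n(h,m)$, and that $g$ does not contain $H$ at that length. Then there is a list of at most $rm$ hints such that $\mathrm{SAT}^{=m}$ is exactly the set of strings accepted by some hint in the list.*

**Proof:** If $x\notin\mathrm{SAT}$, then every hint produces a forced pair from $x$. So hints accept only members of SAT.

Let $X\subseteq\mathrm{SAT}^{=m}$ be nonempty. For each tuple $(x_e)_e\in X^r$, build nodes $u_1,\dots,u_h$ of the $h$ types, using the least witness for each $x_e$. Since $g$ does not contain $H$ at this length, there is an edge $i\to j$, $i\neq j$, such that $g$ does not select $u_j$ over $u_i$. That is, the entry $x_{\{i,j\}}$ is accepted by the hint formed from the other entries and their least witnesses.

Some one pair $e$ plays this role for at least $\|X\|^r/r$ tuples. The other entries can be chosen in $\|X\|^{r-1}$ ways. So some hint accepts at least $\|X\|/r$ members of $X$.

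Start with $X=\mathrm{SAT}^{=m}$, and repeatedly choose such a hint and delete the strings it accepts. After $rm$ rounds at most $2^m(1-1/r)^{rm}<1$ strings remain. ❑

**Proof of Theorem 4.1:** List all pairs $(g_k,H_k)$ of a clocked machine and a finite tournament with at least three vertices. The machines are deterministic if $\mathcal F=\mathrm{FP}$ and nondeterministic otherwise. Let $Q(k,n)$ say that at least one of the following holds.

- $g_k$ contains $H_k$ at length $n$.
- Some pair of strings of length at most $n$ shows that $g_k\notin\mathcal F$. That is, $g_k$ has more than one value on it, or $\mathcal F=\mathrm{NPSV}_t$ and $g_k$ has no value on it.

Suppose that the hypothesis of Lemma 3.2 fails for some $k$. Then $g=g_k$ is in $\mathcal F$, and at all large lengths $g$ is faithful to $f$ and does not contain $H_k$. A cut on $\Sigma^*$ restricts to a cut on each $\Sigma^n$. So by Lemma 4.3, Lemma 4.4 applies for all large $m$. Its list of hints is advice of length $\mathcal O(m^2)$ for $\mathrm{SAT}^{=m}$.

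The interpreter rejects malformed advice, and otherwise asks whether some listed hint accepts the input. If $g\in\mathrm{FP}$, this is a P predicate. If $g\in\mathrm{NPSV}$, then "$g$ selects $v$ over $u$" is an NP predicate, so the interpreter is in coNP. If $g\in\mathrm{NPSV}_t$, the interpreter is also in NP, since it can guess and verify the values of $g$. Hence $\mathrm{NP}\subseteq\mathcal C/\mathrm{poly}$, contrary to our assumption.

So Lemma 3.2 applies and gives a recursive P-selective set $B$. If $g_k\in\mathcal F$ is a selector for $B$, then $Q(k,n)$ holds for some $n$, and so $g_k$ contains $H_k$.

It remains to show that $B\in\mathrm P/\mathcal O(n)$. Suppose that the cut $D=B^{=n}$ is nonempty, and let $\kappa$ be the least key occurring in it. All length-$n$ strings with larger keys are in $D$. Now consider the length-$n$ strings with key $\kappa$. If $i\to j$, $i\ne j$, and $D$ meets type $i$, then $D$ contains all of type $j$. So at most one type is partly in $D$, and $D$ contains an upper segment of that type. Thus $D$ is described by one of its members and the set of types it contains completely. This takes $\mathcal O(n)$ bits and can be decoded in polynomial time. ❑

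Theorem 4.1 lets us classify all algebraic properties of selectors. A *law* is a universal first-order sentence about one binary operation, for example an identity. We view a tournament as such an operation. A law *can be imposed* if every P-selective set has a P-selector that satisfies it.

**Corollary 4.5** *Let $\Lambda$ be a law.*

1. *If $\Lambda$ holds in all finite tournaments, then it can be imposed.*
2. *If $\Lambda$ holds in all finite transitive tournaments but not in all finite tournaments, then it can be imposed if $\mathrm P=\mathrm{NP}$, and only if $\mathrm{NP}\subseteq\mathrm P/\mathrm{poly}$.*
3. *If $\Lambda$ fails in some finite transitive tournament, then it cannot be imposed.*

**Proof:** Every set of strings is closed under a total self-contained function. So such a function satisfies $\Lambda$ exactly if all its finite restrictions do. This gives part 1.

For part 2, P = NP gives every P-selective set a commutative, associative P-selector [HHN04, Corollary 7.2], and its tournament is transitive. The "only if" is Theorem 4.1.

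For part 3, let $\Lambda$ fail in the transitive tournament $H$. A function faithful to $\max$ at length $n$ agrees with $\max$ on distinct strings of that length, and so contains $H$ if $n$ is large. Apply Lemma 3.2 to $\max$ and a list of all FP functions, with $Q(k,n)$ saying that $g_k$ contains $H$ at length $n$. ❑

The *standard left cut* of a real $\rho\in[0,1)$ is $\{b_1\cdots b_k\mid\sum_i b_i2^{-i}<\rho\}$. If P = PP, then every infinite P-selective set is many-one equivalent to a standard left cut [HNOS96a]. Faliszewski and Hemaspaandra [FH05, Section 2.3] asked whether this equivalence holds outright.

**Corollary 4.6** *Unless $\mathrm{NP}\subseteq\mathrm P/\mathrm{poly}$, some P-selective set is not $\le^p_m$-reducible to any standard left cut.*

**Proof:** Given such a reduction, select the argument whose image has the smaller value, and break ties by the order on strings. This is an associative P-selector. Now apply Corollary 4.2. ❑

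# 5 Multivalued Selector Functions

A multivalued selector can escape the preceding argument by outputting both arguments on every edge of a cycle. A long cycle makes this escape costly. The next theorem covers the one remaining equality from [HHN04, Corollary 7.3].

**Theorem 5.1** *Suppose that $\mathrm{NPMV}_t\text{-sel}=\text{A-}\mathrm{NPMV}_t\text{-sel}$, or merely that $\text{P-sel}\subseteq\mathrm A_\ell\text{-NPMV-sel}$. Then for every $\varepsilon>0$, $\overline{\mathrm{SAT}}$ has nondeterministic circuits of size at most $2^{n^\varepsilon}$ at infinitely many lengths $n$.*

**Proof:** Fix an integer $c>1/\varepsilon$. A key is now a tuple $(x_0,x_1,x_2,y)$ with $|y|=t\geq 1$ and $|x_i|=m=t^c$. Put $N=2^t+1$. A position $p\in\{0,\dots,N\}$ is *open* if $p\in\{0,N\}$ or the $p$th string of $\Sigma^t$ is not a witness for $y$.

A node consists of a key, an open position $p$, and a witness for $x_{p\bmod3}$. Its length depends only on $t$ and is $\mathcal O(m)$. Define $f$ as in Section 4, with positions as types. The tournament on positions has $p\to p+1$, and has $q\to p$ whenever $q\ge p+2$.

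Some $g\in\mathrm{NPMV}$ is self-contained, associative, and faithful to $f$ at all large lengths. Otherwise Lemma 3.2 would contradict our hypothesis, with $Q(k,n)$ saying that $g_k$ is not both self-contained and associative on $\Sigma^n$.

Write $u\sqsubseteq v$ for the NP relation $v\in\textit{set-}g(u,v)$. Let $t$ be large, and let $u_p$ denote a node at position $p$. For nodes with a common key we have three facts.

**(a)** *If $y\in\mathrm{SAT}$, then $u_0\not\sqsubseteq u_N$.* Some position $p$ with $0<p<N$ has no nodes. The positions below $p$, together with all larger keys, form a cut that contains $u_0$ but not $u_N$.

**(b)** *If $x_i\notin\mathrm{SAT}$ and $p\equiv i+1\pmod 3$, then $u_p\sqsubseteq u_{p+1}$.* There are no nodes at $p-1$ or at $p+2$. So position $p+1$ and the positions below $p-1$, together with all larger keys, form a cut. It contains $u_{p+1}$ but not $u_p$.

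**(c)** *If $u,v,w$ are distinct and $u\sqsubseteq v\sqsubseteq w$, then $u\sqsubseteq w$.* Indeed,
$$w\in\textit{set-}g(\textit{set-}g(u,v),w)=\textit{set-}g(u,\textit{set-}g(v,w))\subseteq\{u,v\}\cup\textit{set-}g(u,w).$$

We use two kinds of hints. A *$y$-hint* gives $x_0,x_1,x_2$ with witnesses. It covers $y$ if $u_0\sqsubseteq u_N$ for the resulting nodes. By (a), it covers only nonmembers of SAT.

An *$x$-hint* gives an index $i$, a string $y\notin\mathrm{SAT}$, and the two strings $x_j$, $j\ne i$, with witnesses. It covers $x$ if, with $x_i=x$, we have $u_p\not\sqsubseteq u_{p+1}$ for some $p<N$ with $p\equiv i+1\pmod 3$. These nodes can be built from $x$ and the hint. By (b), an $x$-hint covers only members of SAT.

Let $X\subseteq\mathrm{SAT}^{=m}$ and $Y\subseteq\Sigma^t-\mathrm{SAT}$ be the strings not yet covered, and suppose that both sets are nonempty. Take any tuple in $X^3\times Y$ and use least witnesses. By (c), either $u_0\sqsubseteq u_N$ or some consecutive pair has $u_p\not\sqsubseteq u_{p+1}$. So one of the four entries is covered by the hint formed from the other three. By averaging, some hint covers a quarter of $X$ or a quarter of $Y$. After $\mathcal O(m)$ such hints, one of the two sets is empty.

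If $Y$ is empty, then $y\notin\mathrm{SAT}$ exactly if some chosen $y$-hint covers $y$. This gives a nondeterministic circuit of size $t^{\mathcal O(1)}$ at length $t$.

If $X$ is empty, then $x\notin\mathrm{SAT}$ exactly if no chosen $x$-hint covers $x$. This is a conjunction of $\mathcal O(m2^t)$ NP conditions, and gives a nondeterministic circuit of size $2^{m^{1/c}}m^{\mathcal O(1)}$ at length $m$.

So for every large $t$, the claimed bound holds at length $t$ or at length $t^c$. ❑

# 6 Can the Collapse Be Strengthened?

The three theorems of this section describe the limits of part 1 of Corollary 4.2. For circuits, the underlying problem is exactly equivalent to the collapse.

**Theorem 6.1** *$\mathrm{NP}\subseteq\mathrm P/\mathrm{poly}$ if and only if, for every tournament function $f\in\mathrm{FP}_t$, some associative tournament function with polynomial-size circuits is a selector for every set for which $f$ is a selector.*

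In the uniform setting, neither of the two implications displayed in the introduction has a relativizing converse.

**Theorem 6.2** *There is an oracle relative to which P-sel = A-P-sel and $\mathrm P\ne\mathrm{UP}$.*

**Theorem 6.3** *There is an oracle relative to which $\mathrm{NP}\subseteq\mathrm P/\mathrm{poly}$ and $\text{P-sel}\subseteq\mathrm P/\mathcal O(n)$, yet $\text{P-sel}\ne\mathrm A_\ell\text{-P-sel}$.*

We need two ways of ordering a tournament. The first is a variant of the connector construction in [HHN04, Theorem 7.1]. The second adapts the insertion argument for semirecursive sets (see [Joc68]).

**Lemma 6.4** *Consider a tournament on an initial segment of $\Sigma^*$, possibly all of $\Sigma^*$. For distinct $x,y$, let their* connector *be the least $z$ for which exactly one of $z\to x$ and $z\to y$ holds. Write $x\prec y$ if it is $z\to y$ that holds. Then the connector exists and is at most $\max(x,y)$, the relation $\prec$ is a strict linear order, and $x\prec y$ implies $x\to z\to y$.*

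**Proof:** If $x\to y$, then $y\to y$ holds and $y\to x$ fails. With the symmetric case, this proves the first claim. Associate with $x$ the bit sequence whose $z$th entry tells whether $z\to x$. These sequences are distinct, and $\prec$ compares them lexicographically. Finally, if $x\prec y$ then $z\to x$ fails, so $x\to z$. ❑

**Lemma 6.5** *Let $X$ be finite and $y\notin X$. Let $X\cup\{y\}$ carry a tournament and a strict partial order $R$. Let $<$ be a linear order on $X$ that extends $R$ there. Then $y$ can be inserted into $<$ so that*

1. *the new order extends $R$,*
2. *the immediate predecessor $p$ of $y$, if any, satisfies $pRy$ or $p\to y$, and*
3. *the immediate successor $s$ of $y$, if any, satisfies $yRs$ or $y\to s$.*

**Proof:** Since $R$ is transitive, all $R$-predecessors of $y$ come before all its $R$-successors in $<$. Place $y$ just above its last $R$-predecessor, or at the bottom if it has none. Then move $y$ past the next element $s$ as long as $s\to y$ holds and $yRs$ fails. ❑

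**Proof of Theorem 6.1:** Selecting the $\prec$-larger argument in Lemma 6.4 is commutative and associative, and it respects every cut of $f$. Connectors can be found in $\mathrm{FP}^{\mathrm{NP}}$ by binary search. So this function has polynomial-size circuits if $\mathrm{NP}\subseteq\mathrm P/\mathrm{poly}$.

Conversely, apply the stated property to the function $f$ of Section 4, obtaining $g$. By Lemma 4.3, $g$ satisfies the hypothesis of Lemma 4.4 for the 3-cycle and every $m$. The hints and a circuit for $g$ decide $\mathrm{SAT}^{=m}$. ❑

**Proof of Theorem 6.2:** The oracle $A$ will store a default order for each selector, computed as if the current UP witness did not exist. It will also store a corrected order that can be read only with that witness. We arrange that the two orders agree on every pair that does not reveal the witness.

*Coding.* Let $M_1,M_2,\dots$ list clocked oracle machines that compute tournament functions under every oracle, and that include all such polynomial-time functions. Let the increasing polynomial $p_e(n)\ge n$ bound the time of $M_e$ on strings of length at most $n$.

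*Job* $(e,n)$ treats the pairs of distinct strings of maximum length $n$. Its *level* is $\lambda(e,n)=p_e(n)+e+1$. For each such pair we reserve $\mathcal O(n)$ oracle strings that begin with 0. They store, bit by bit, a *record* consisting of a direction and a connector.

We also use strings $[w]$ and $[w,e,x,y]$, called *$w$-strings*. They begin with 1, have length at least $|w|$, and allow $w$ to be read off. All these encodings are injective and, for fixed $e$, polynomial-time computable. The record strings and the strings $[w,e,x,y]$ belonging to a job are padded to length at least its level.

Let $U=\{1^t\mid(\exists w\in\Sigma^t)[\,[w]\in A\,]\}$. Let $N_1,N_2,\dots$ list the deterministic oracle acceptors, with polynomial time bounds $q_k$. Choose $0=t_0<t_1<\cdots$ so that $q_k(t_k)<\min(2^{t_k},t_{k+1})$ for $k\ge1$.

*Phase $k$.* Starting from the empty oracle, we run phases $k=0,1,\dots$. Phase $k$ handles the finitely many jobs with levels in $[t_k,t_{k+1})$, and adds only strings of length at least $t_k$. For each $e$ we build a linear order $<_e$ on $\Sigma^*$. When the phase begins, $<_e$ is defined on a finite, possibly empty, initial segment $O_e$, namely the strings treated by the earlier jobs for $e$.

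First make a *trial run* through the jobs in order of level. For job $(e,n)$, take the tournament of $M_e$ on $\Sigma^{\le n}$ under the current oracle. Redirect its edges inside $O_e$ to point upward in $<_e$. Let $\prec_e$ be the order from Lemma 6.4, and write the directions and connectors into the records of the job.

Everything added by this job or a later one is longer than $p_e(n)$, so these computations are not disturbed. Also, a connector never exceeds the larger member of its pair. Hence the successive orders $\prec_e$ extend one another, and they agree with $<_e$ on $O_e$. Let $A^0$ be the oracle after the trial run.

If $k=0$ or $N_k^{A^0}(1^{t_k})$ accepts, extend each $<_e$ to $\prec_e$ and end the phase.

Otherwise choose $w\in\Sigma^{t_k}$ such that this computation asks no $w$-string, and add $[w]$ to the oracle. The *check* of a pair $x\prec_e y$ with connector $z$ consists of the computations $M_e(x,z)$ and $M_e(z,y)$. Call the pair *blind* if its check asks no $w$-string under $A^0$. Let $R_e$ be the transitive closure of the blind pairs. It is contained in $\prec_e$. So it is a strict partial order, and $<_e$ extends it on $O_e$.

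Now go through the jobs again in order of level. For job $(e,n)$, insert the strings of length $n$ into $<_e$ one at a time by Lemma 6.5. Use the restriction of $R_e$ and the tournament of $M_e$ under the current oracle. Then add $[w,e,x,y]$ for each pair $x<_ey$ of the job. All strings added from this point on are longer than $p_e(n)$, so the tournament used is that of $M_e^A$. This ends the phase.

*The separation.* At most one $[w]$ is added for each length of $w$, so $U\in\mathrm{UP}^A$. Below length $t_{k+1}$, the oracles $A$ and $A^0$ differ only in $w$-strings for the $w$ of phase $k$, if there is one. So $N_k(1^{t_k})$ has the same computation under both, and it errs on $U$.

*The order $<_e$ is in $\mathrm P^A$.* Given $x\ne y$, read their record and run their check under $A$. For each $w'$ such that a $w'$-string is asked, query $[w',e,x,y]$ and $[w',e,y,x]$. If one of these is in $A$, answer accordingly. Otherwise follow the record.

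An answer of the first kind is correct by construction. An answer of the second kind is correct if the phase of this job chose no $w$. If the phase did choose $w$, such an answer means that the check asked no $w$-string under $A$. Then the check is the same under $A^0$. So the pair is blind, and $<_e$ agrees with its record.

*The order gives a selector.* Let $M_e^A$ be a selector for $B$. Call $(x,y)$ *safe* if $x\in B$ implies $y\in B$. This relation is transitive and includes the edges of $M_e^A$. We show by induction on the phases that every pair $x<_ey$ is safe.

Suppose that $x\prec_ey$, and that the pair is blind or the phase chose no $w$. Each step of the trial path $x\to z\to y$ either lies inside $O_e$, where it is safe by induction, or is an edge of $M_e^A$. So $(x,y)$ is safe. This settles phases without a $w$. In the other phases it shows that all of $R_e$ is safe. By Lemma 6.5, each insertion then creates only safe consecutive pairs.

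Thus the maximum with respect to $<_e$ is an associative $\mathrm P^A$-selector for $B$. ❑

**Proof of Theorem 6.3:** Use the machines $M_k$ and bounds $p_k$ of the preceding proof. Choose lengths $t_k$ with $3p_k(t_k)<2^{t_k-2}$ and $t_{k+1}>\max(2^{t_k},p_k(t_k))$. The oracle is $A=\mathrm{QBF}\oplus S$, where $S$ has at most three strings of each length $t_k$ and no others. We build $S$ together with a set $B\subseteq S$.

At stage $k$, choose $u_0,u_1,u_2\in\Sigma^{t_k}$ independently and uniformly, subject to having the prefixes $00$, $01$, $10$ respectively. Read indices modulo 3. For each $i$, run $M_k(u_i,u_{i+1})$ with just $u_i$ and $u_{i+1}$ added to the current $S$. This computation asks about $u_{i+2}$ with probability less than $1/3$. So we can fix the strings so that none of the three computations asks about the omitted one.

If for some $i$ the computation outputs $u_i$, add $u_i$ and $u_{i+1}$ to $S$ and add only $u_{i+1}$ to $B$. Then $M_k^A$ is not a selector for $B$. Otherwise add all three strings to both sets. Then $M_k^A$ contains a 3-cycle. A set with a selector associative at each length also has a commutative one [HHN04, Theorem 4.2], by a proof that relativizes. So $B\notin\mathrm A_\ell\text{-P-sel}$ relative to $A$.

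The set $B$ is $\mathrm P^A$-selective. If one argument is outside $S$, select the other. If both are in $S$ and have equal length, follow the cycle $00\to01\to10\to00$ on their prefixes. If both are in $S$ and $|x|<|y|$, then $|y|>2^{|x|}$. So we can list $S^{=|x|}$, which determines whether $x\in B$, and select accordingly.

Given a list of the members of $S$ up to a polynomial length, an $\mathrm{NP}^A$ question becomes a PSPACE question. Hence $\mathrm{NP}^A\subseteq\mathrm P^A/\mathrm{poly}$.

Finally, let $M_e^A$ be a selector for a set $C$. Let $S'$ be the set of members of $S$ asked in some computation $M_e^A(x,y)$ with $x,y\in\Sigma^n$. Apart from at most three strings, the members of $S'$ have length at most $\log p_e(n)$, and these short ones can all be listed in $\mathcal O(n)$ bits. Each of the others is specified by a pair $x,y$ and the number of a query. So $S'$ can be recovered from $\mathcal O(n)$ advice bits.

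Given $S'$, the score $\|\{z\in\Sigma^n\mid z\to x\}\|$ is computable in polynomial space, and so in $\mathrm P^A$. A string $x\in\Sigma^n$ is in $C$ exactly if its score exceeds $2^n-\|C^{=n}\|$. Adding $\|C^{=n}\|$ to the advice gives $C\in\mathrm P^A/\mathcal O(n)$. ❑

# 7 Advice without Associativity

We begin with two short observations. The first is that the 3-cycle is only one of many tournaments whose absence gives linear advice.

**Proposition 7.1** *Let $H$ be a finite tournament whose vertices can be split into two transitive sets. If $B$ has a commutative P-selector that does not contain $H$, then $B\in\mathrm P/\mathcal O(n)$.*

**Proof:** Chudnovsky et al. [CKL⁺18] show that, for such an $H$, the finite tournaments with no copy of $H$ have dominating sets of bounded size. Give a dominating set $D$ of the tournament on $B^{=n}$ as advice. Then $x\in B^{=n}$ exactly if $a\to x$ for some $a\in D$. ❑

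By Theorem 4.1, requiring any such property for all P-selective sets still collapses the polynomial hierarchy. The second observation weakens the hypothesis of [HHN04] to one that is also necessary. By Theorem 6.3, it is strictly weaker relative to an oracle. The proof uses Selman's coding of a bit sequence into a left cut [Sel79].

**Proposition 7.2** *$\text{P-sel}\subseteq\mathrm P/\mathcal O(n)$ if and only if every P-selective set is polynomial-time Turing reducible, with queries of linear length, to a set in A-P-sel.*

**Proof:** A set in A-P-sel has $(n+1)$-bit advice that works for all lengths up to $n$ [HHN04, Proposition 5.11]. This gives the "if" direction.

Conversely, let $B\in\text{P-sel}$. The set $\{x10^i\mid x\in B,\ i\ge0\}$ is P-selective, and so has linear advice. Let $\alpha_j$ be its advice at length $2^j$, padded by a suffix from $10^+$ to length $c2^j$ for a fixed $c$. To decide $x\in B$ we need only the first $\mathcal O(|x|)$ bits of $\rho=0.\alpha_0\alpha_1\cdots$. Prefix search in the standard left cut of $\rho$ finds them, and that cut is in A-P-sel. ❑

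We now drop all hypotheses.

**Theorem 7.3** *For every constant $c$, every P-selective set is accepted in deterministic polynomial time with at most $n^2/4-cn\log n$ advice bits at all large lengths $n$. In particular, $\text{P-sel}\subseteq\mathrm P/\lfloor n^2/4\rfloor$.*

Step 1 below is an entropy version of Ben Daniel's fixed-point argument [BD26b]. The remaining steps replace his hardness assumption by hashing and an extractor, which we use as a sampler in the manner of Zuckerman [Zuc97].

Put $\delta=n^{-2}$. By [GUV09, Theorem 1.5], there is a polynomial-time function $E:\Sigma^{8n}\times\Sigma^{\mathcal O(\log n)}\to\Sigma^{2n}$ whose output is $\delta$-close to uniform whenever its first argument has min-entropy at least $4n$ and its second is independent and uniform. Consequently, for each $T\subseteq\Sigma^{2n}$, fewer than $2^{4n}$ strings $z$ satisfy
$$\Pr_y[E(z,y)\in T]>\|T\|2^{-2n}+\delta.\tag{$*$}$$

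**Proof of Theorem 7.3:** Fix a commutative P-selector for $B$. Let $n$ be large, and put $S=B^{=n}$. One advice bit handles the case $S=\emptyset$, so assume that $S\neq\emptyset$. Say that $a$ *covers* $x$ if $a\to x$.

*Step 1: a distribution with high entropy.* Put $\eta=1/(8n)$. For a distribution $\nu$ on $S$ and $x\in S$, let $m(x)$ be the probability that $a\sim\nu$ fails to cover $x$, and let
$$s(x)=\frac{m(x)+\eta}{1+2\eta}\in(0,1).$$
There is a unique $J>0$ with $\sum_{x\in S}s(x)^J=1/(2n)$, and it depends continuously on $\nu$. By Brouwer's theorem we can choose $\nu$ so that $\nu(x)=2n\,s(x)^J$ for all $x\in S$.

Of any two strings, at least one covers the other. So $\mathbb E_\nu m\le1/2$, and hence $\mathbb E_\nu s\le1/2$. By Jensen's inequality, the entropy of $\nu$ satisfies
$$\mathrm{Ent}(\nu)=J\,\mathbb E_\nu\log(1/s)-\log(2n)\ge J-\log(2n).$$
Put $r=\lceil J\rceil$. Then $\mathrm{Ent}(\nu)\ge r-\log n-2$. Since $\mathrm{Ent}(\nu)\le n$, we have $r\le2n$.

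*Step 2: short names.* For $a\in S$, let $b_a\in\{0,\dots,n\}$ be least such that $p_a=2^{b_a-n}$ is at least $\min(1,n^6\nu(a))$. Then
$$2^{b_a}\le\max\bigl(1,\,2n^62^n\nu(a)\bigr)\le 2n^62^n\nu(a)\bigl(1+2^{-n}/\nu(a)\bigr).$$
The last factor has $\nu$-expectation at most 2. Taking logarithms and using Jensen's inequality gives
$$\mathbb E_\nu b_a\le n-\mathrm{Ent}(\nu)+6\log n+2\le n-r+7\log n+4.$$

A *seed* $\sigma=(\alpha,\beta)\in\Sigma^{2n}$ defines the map $\sigma(a)=\alpha a+\beta$ on $\mathrm{GF}(2^n)$. We read its values as integers in $[0,2^n)$. Give $a\in S$ the weight $\mu_\sigma(a)=\nu(a)/p_a$ if $\sigma(a)<2^{b_a}$, and weight 0 otherwise.

For a uniform seed these weights are pairwise independent. The weight of $a$ has mean $\nu(a)$ and variance $\nu(a)^2(1-p_a)/p_a\le n^{-6}\nu(a)$. Call $\sigma$ *accurate* for a function $\varphi:S\to[0,1]$ if $\sum_a\mu_\sigma(a)\varphi(a)$ is within $\delta$ of $\mathbb E_\nu\varphi$. By Chebyshev's inequality, at most a $\delta$ fraction of the seeds are inaccurate for any given $\varphi$.

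*Step 3: one pool of seeds.* Call $\sigma$ *usable* if $\alpha\ne0$ and $\sigma$ is accurate both for the constant 1 and for $a\mapsto b_a/n$. For $x\in S$, let $T_x$ consist of the seeds that are unusable, or are inaccurate for the indicator of failing to cover $x$. Its density is at most $3\delta+2^{-n}\le4\delta$. Since $2^n2^{4n}<2^{8n}$, some $z$ violates $(*)$ for every $T_x$. So, for each $x\in S$, at most a $5\delta$ fraction of the seeds $\sigma_y=E(z,y)$ lie in $T_x$.

Draw a pair $(y,a)$ as follows. Choose $y$ uniformly among those with $\sigma_y$ usable, and then choose $a$ with probability proportional to $\mu_{\sigma_y}(a)$. The probability that $a$ fails to cover a given $x\in S$ is at most
$$\frac{m(x)+\delta}{1-\delta}+\frac{5\delta}{1-5\delta}\le m(x)+\eta=(1+2\eta)s(x).$$
The expectation of $b_a$ is at most $(\mathbb E_\nu b_a+n\delta)/(1-\delta)\le n-r+7\log n+5$.

Now draw $r$ independent pairs $(y_i,a_i)$. The probability that some $x\in S$ is left uncovered is at most
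$$(1+2\eta)^{2n}\sum_xs(x)^J<1/n.$$
The expectation of $\sum_ib_{a_i}$ is at most $r(n-r+7\log n+5)\le(n+7\log n+5)^2/4$. Conditioning on coverage raises it by a factor of at most $1/(1-1/n)$. So some outcome covers $S$ and has
$$\sum_ib_{a_i}\le n^2/4+\mathcal O(n\log n).$$

*Step 4: the advice.* Let $d=\lceil c'\log n\rceil$ for a constant $c'$. The advice contains a description of the field, $z$, $r$, the strings $y_i$, and the numbers $b_{a_i}$. This takes $\mathcal O(n\log n)$ bits. It also contains each number $\sigma_{y_i}(a_i)<2^{b_{a_i}}$ with its lowest $d$ bits omitted. That number costs
$$\max(0,b_{a_i}-d)\le(1-d/n)\,b_{a_i}$$
bits.

The interpreter tries all values of the $d$ omitted bits and inverts the maps $\sigma_{y_i}$. It obtains a set $R\subseteq\Sigma^n$ of at most $r2^d$ strings that includes every $a_i$. The last part of the advice is the number $k=\|R\cap B\|$. A string $u\in R$ is in $B$ exactly if more than $\|R\|-k$ strings $v\in R$ satisfy $v\to u$. So the interpreter can compute $R\cap B$.

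It accepts $x$ exactly if some member of $R\cap B$ covers $x$. This is correct because $B$ is a cut and the $a_i$ cover $S$. The running time is polynomial. The advice has length at most $n^2/4-dn/4+\mathcal O(n\log n)$, where the hidden constant does not depend on $c'$. Choosing $c'$ large enough proves the first claim. The second follows by padding the advice and building finitely many lengths into the interpreter. ❑

We close with two open issues. First, does $\mathrm{NPMV}_t\text{-sel}=\text{A-}\mathrm{NPMV}_t\text{-sel}$ collapse the polynomial hierarchy? Theorem 5.1 gives only a subexponential consequence. Second, is $\text{P-sel}\subseteq\mathrm P/\mathcal O(n)$? By Corollary 4.5, unless the polynomial hierarchy collapses, this cannot be proved by imposing on selectors a law that fails in some tournament.

# References

[ABG03] A. Amir, R. Beigel, and W. Gasarch. Some connections between bounded query classes and non-uniform complexity. *Information and Computation*, 186, 2003.

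[BD26a] S. Ben Daniel. Constant-probability witness isolation implies NP ⊆ P/poly. arXiv:2609.29302, 2026.

[BD26b] S. Ben Daniel. Sharp bounds for selector advice and oblivious equilibrium search. arXiv:2611.24913, November 2026.

[Cai07] J. Cai. $\mathrm S_2^p\subseteq\mathrm{ZPP}^{\mathrm{NP}}$. *Journal of Computer and System Sciences*, 73, 2007.

[CCHO05] J. Cai, V. Chakaravarthy, L. Hemaspaandra, and M. Ogihara. Competing provers yield improved Karp–Lipton collapse results. *Information and Computation*, 198, 2005.

[CKL⁺18] M. Chudnovsky, R. Kim, C.-H. Liu, P. Seymour, and S. Thomassé. Domination in tournaments. *Journal of Combinatorial Theory, Series B*, 130, 2018.

[DKMW13] H. Dell, V. Kabanets, D. van Melkebeek, and O. Watanabe. Is Valiant–Vazirani's isolation probability improvable? *Computational Complexity*, 22, 2013.

[FH05] P. Faliszewski and L. Hemaspaandra. Open questions in the theory of semifeasible computation. arXiv:cs/0506082, 2005.

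[GUV09] V. Guruswami, C. Umans, and S. Vadhan. Unbalanced expanders and randomness extractors from Parvaresh–Vardy codes. *Journal of the ACM*, 56, 2009.

[HHN04] L. Hemaspaandra, H. Hempel, and A. Nickelsen. Algebraic properties for selector functions. *SIAM Journal on Computing*, 33, 2004. Numbering follows arXiv:cs/0501022.

[HNOS96a] E. Hemaspaandra, A. Naik, M. Ogihara, and A. Selman. P-selective sets and reducing search to decision vs. self-reducibility. *Journal of Computer and System Sciences*, 53, 1996.

[HNOS96b] L. Hemaspaandra, A. Naik, M. Ogihara, and A. Selman. Computing solutions uniquely collapses the polynomial hierarchy. *SIAM Journal on Computing*, 25, 1996.

[HT96] L. Hemaspaandra and L. Torenvliet. Optimal advice. *Theoretical Computer Science*, 154, 1996.

[Joc68] C. Jockusch. Semirecursive sets and positive reducibility. *Transactions of the AMS*, 131, 1968.

[KL80] R. Karp and R. Lipton. Some connections between nonuniform and uniform complexity classes. In *Proceedings of the 12th ACM Symposium on Theory of Computing*, 1980.

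[Ko83] K. Ko. On self-reducibility and weak P-selectivity. *Journal of Computer and System Sciences*, 26, 1983.

[KPT91] J. Krajíček, P. Pudlák, and G. Takeuti. Bounded arithmetic and the polynomial hierarchy. *Annals of Pure and Applied Logic*, 52, 1991.

[Lad75] R. Ladner. On the structure of polynomial time reducibility. *Journal of the ACM*, 22, 1975.

[Sel79] A. Selman. P-selective sets, tally languages, and the behavior of polynomial time reducibilities on NP. *Mathematical Systems Theory*, 13, 1979.

[Tha03] M. Thakur. On optimal advice for P-selective sets. Technical report, University of Rochester, 2003.

[Zuc97] D. Zuckerman. Randomness-optimal oblivious sampling. *Random Structures and Algorithms*, 11, 1997.
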